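\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Generic Unlabeled Global Rigidity by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
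Let $G$ be a graph on $n\ge d+2$ vertices that is generically globally rigid
in $\RR^d$, where $d\ge 2$, and place its vertices at a generic configuration
$\p$. Gortler, Theran and Thurston proved that the bare list of edge lengths,
along with $d$ and $n$, determines both $G$ and $\p$.

We give a short proof of their theorem. We apply field derivations to the
equations saying that two frameworks have the same lengths, and then compare the
dimensions of a few linear spaces. No algebraic geometry and no induction on the
dimension are needed. One more paragraph gives the extension by Garamv\"olgyi,
Gortler and Jord\'an to an unknown number of vertices.
\end{abstract}

\section{Introduction}

Fix a dimension $d$.

\begin{definition}
An \defn{ordered graph} is a simple graph on the vertices $1,\dots,n$ whose
edges are numbered $1,\dots,m$. Two ordered graphs \defn{agree up to a vertex
relabeling} if some bijection between their vertex sets takes the $k$th edge of
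one to the $k$th edge of the other, for every $k$.
\end{definition}

Given an ordered graph $G$ and a configuration $\p=(\p_1,\dots,\p_n)$ of points
in $\RR^d$, let $m_G(\p)\in\RR^m$ be the list of squared edge lengths of the
framework $(G,\p)$. The list does not record the endpoints of any edge. The
unlabeled reconstruction problem asks:
\begin{center}
\emph{Can $G$ and $\p$ be recovered from $m_G(\p)$, $d$ and $n$?}
\end{center}
Recovery is understood up to vertex relabeling and congruence. A necessary
condition is that $\p$ can be recovered when $G$ is known.

\begin{definition}
A configuration is \defn{generic} if its coordinates are algebraically
independent over $\QQ$. A graph $G$ is \defn{generically globally rigid} in
$\RR^d$ if, whenever $\p$ and $\q$ are configurations in $\RR^d$ with $\p$
generic and $m_G(\p)=m_G(\q)$, they are congruent.
\end{definition}

Boutin and Kemper~\cite{BK} showed that generic configurations can be recovered
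when $G$ is complete. Gortler, Theran and Thurston then showed that the necessary
condition is sufficient.

\begin{theorem}[\cite{GTT}]\label{thm:main}
Let $d\ge2$, and let $G$ and $H$ be ordered graphs, each with $n\ge d+2$ vertices
and $m$ edges. Assume that $G$ is generically globally rigid in $\RR^d$. Let $\p$
be a generic configuration in $\RR^d$ and $\q$ an arbitrary one, with
\[
m_G(\p)=m_H(\q).
\]
Then $G$ and $H$ agree up to a vertex relabeling, and after this relabeling $\q$
is congruent to $\p$.
\end{theorem}

\begin{remark}
As in~\cite{GTT}, the theorem also holds for $d=1$ when $G$ is $3$-connected. Our
proof covers this case, since it uses $d\ge 2$ only to obtain $3$-connectivity.
\end{remark}

The proof in~\cite{GTT} studies the measurement variety $M_{d,G}$, the Zariski
closure of the set of squared length vectors of complex frameworks of $G$. It
matches the generic Gauss fibers of this variety with affine classes of
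configurations, and shows that $H$ is generically globally rigid too. It then
locates $M_{d-1,G}$ inside $M_{d,G}$ by asking whether finitely or infinitely many
fibers pass through a point. With the help of a coning theorem, this is repeated
down to dimension one, where Whitney's theorem on cycle isomorphisms applies.
Later work of Garamv\"olgyi and Jord\'an~\cite{GJ} and of Garamv\"olgyi, Gortler
and Jord\'an~\cite{GGJ} removes the assumption on the number of vertices of $H$
when $\q$ is also generic. That work is again based on measurement varieties. We
know of no earlier proof of Theorem~\ref{thm:main} that avoids them.

In this paper we prove Theorem~\ref{thm:main} by linear algebra. Let
$x_a\in\RR^m$ list the differences of the $a$th coordinate of $\p$ along the edges
of $G$, and define $y_a$ in the same way from $(H,\q)$. If vectors are multiplied
coordinatewise, the hypothesis reads
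\[
x_1^2+\dots+x_d^2=y_1^2+\dots+y_d^2 .
\]
Because $\p$ is generic, derivations of the ground field let us differentiate this
identity in any direction, without knowing anything about $\q$. In three short
lemmas we find that $x_1^2$ is a quadratic form in $y_1,\dots,y_d$, and that the
form has rank one. So, up to the signs of its entries, $x_1$ is a linear
combination of the $y_a$. This forces $G$ and $H$ to have the same cycles.

We quote three theorems on labeled rigidity (Section~\ref{sec:background}) and
Whitney's theorem, all of which are also used in~\cite{GTT}. The only other input
is the textbook fact that derivations extend. The use of the stress criterion and
the final appeal to Whitney's theorem are taken from~\cite{GTT}. What is new is the
argument between the two, in Section~\ref{sec:rank}.
Remark~\ref{rem:credit} describes the earlier ideas behind its steps.

\section{Rigidity Background}\label{sec:background}

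We write $\p^1,\dots,\p^d$ for the coordinate vectors of a configuration $\p$.
Each has one entry per vertex.

\subsection{Local Rigidity}

A framework $(G,\p)$ is \defn{locally rigid} if every configuration near $\p$ with
the same edge lengths is congruent to $\p$. Generic frameworks of a generically
globally rigid graph clearly have this property.

\begin{theorem}[Asimow and Roth~\cite{AR}]\label{thm:AR}
If $\p$ is a generic configuration of $n\ge d+1$ points in $\RR^d$ and $(G,\p)$ is
locally rigid, then the differential of $m_G$ at $\p$ has rank
$dn-\binom{d+1}{2}$.
\end{theorem}

\subsection{Global Rigidity}

\begin{definition}
The \defn{stress matrix} of $\omega\in\RR^m$ is the symmetric $n\times n$ matrix
$\Omega$ with
\[
f^t\Omega g=\sum_{ij\in E(G)}\omega_{ij}(f_i-f_j)(g_i-g_j)
\]
for all $f$ and $g$. It is an \defn{equilibrium} stress matrix of $(G,\p)$ if
$\Omega\p^a=0$ for $a=1,\dots,d$.
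\end{definition}

\begin{theorem}[Gortler, Healy and Thurston
{\cite[Theorem 1.14 and Lemma 5.8]{GHT}}]\label{thm:GHT}
If $G$ has $n\ge d+2$ vertices and is generically globally rigid in $\RR^d$, then
every generic framework of $G$ in $\RR^d$ has an equilibrium stress matrix of rank
$n-d-1$.
\end{theorem}

\begin{theorem}[Hendrickson~\cite{Hen}]\label{thm:hen}
If $G$ has at least $d+2$ vertices and is generically globally rigid in $\RR^d$,
then $G$ is $(d+1)$-connected.
\end{theorem}

\section{The Cut Space}\label{sec:cut}

Here we restate the rigidity background in terms of products of vectors, and
reduce Theorem~\ref{thm:main} to a statement about two linear spaces. We use
complex scalars, which costs nothing and will be useful in
Section~\ref{sec:bonus}.

\begin{definition}
Define $\partial_G:\CC^n\to\CC^m$ by $(\partial_Gf)_k=f_i-f_j$, where $\{i,j\}$ is
the $k$th edge of $G$ and $i<j$. The image of $\partial_G$ is the \defn{cut space}
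$\Cut(G)$.
\end{definition}

We recall two basic properties. The dimension of $\Cut(G)$ is the number of
vertices minus the number of connected components. The cycles of $G$ are the
minimal sets of edges whose coordinate functions are linearly dependent on
$\Cut(G)$.

\begin{definition}
Vectors in $\CC^m$ are multiplied coordinatewise. For subspaces $U$ and $X$ of
$\CC^m$, we write $UX$ for the span of the products $uz$ with $u\in U$ and
$z\in X$. For $d$-tuples $\x=(x_1,\dots,x_d)$ and $\z=(z_1,\dots,z_d)$ of vectors
in $\CC^m$, we set
\[
\x\cdot\z:=x_1z_1+\dots+x_dz_d\in\CC^m .
\]
The \defn{edge coordinates} of a framework $(G,\p)$ are the tuple $\x$ with
$x_a:=\partial_G\p^a$.
\end{definition}

In this notation $m_G(\p)=\x\cdot\x$, and we take this formula as the definition
of $m_G$ for configurations in $\CC^d$. If $U$ is the span of the $x_a$, then
$UX=\{\x\cdot\z:\z\in X^d\}$.

\begin{lemma}\label{lem:rigid}
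Let $G$ have $n\ge d+2$ vertices and be generically globally rigid in $\RR^d$. Let
$\p$ be generic in $\RR^d$, with edge coordinates $\x$. Put $X:=\Cut(G)$ and let
$U$ be the span of the $x_a$. Then:
\begin{enumerate}
\item[(a)] $\dim UX=d(n-1)-\binom d2$.
\item[(b)] A vector $z\in X$ satisfies $zX\subseteq UX$ if and only if $z\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $m_G$ at $\p$ sends $\p'$ to $2\sum_ax_a\,\partial_G\p'^a$. Its
image over $\CC$ is $UX$, so (a) is Theorem~\ref{thm:AR}.

In (b), the ``if'' direction is trivial. For the other, take $\omega$ and $\Omega$
from Theorem~\ref{thm:GHT}, and regard $\omega$ as a linear functional on $\CC^m$,
so that $f^t\Omega g=\omega\bigl((\partial_Gf)(\partial_Gg)\bigr)$. Since
$\Omega\p^a=0$, this functional vanishes on $UX$. Hence, if $z=\partial_Gf$ and
$zX\subseteq UX$, then $\Omega f=0$. The kernel of $\Omega$ has dimension $d+1$, so
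it is spanned by the all-ones vector and $\p^1,\dots,\p^d$. Applying $\partial_G$
gives $z\in U$.
\end{proof}

The next theorem is the core of the paper.

\begin{theorem}\label{thm:cut}
Let $d\ge1$, and let $G$ and $\p$ be as in Lemma~\ref{lem:rigid}. Let $H$ be an
ordered graph with $m$ edges and $\dim\Cut(H)\le n-1$, and let $\q$ be any
configuration of its vertices in $\CC^d$ with $m_H(\q)=m_G(\p)$. Then
$\Cut(G)=\eps\Cut(H)$ for some $\eps\in\{\pm1\}^m$.
\end{theorem}

To pass from cut spaces to graphs, we use Whitney's theorem.

\begin{theorem}[Whitney~\cite{Whi}]\label{thm:whitney}
Let $G$ and $H$ be simple graphs, with $G$ $3$-connected and $H$ free of isolated
vertices. A bijection between their edge sets under which the cycles of $G$
correspond exactly to the cycles of $H$ is induced by a graph isomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:cut}]
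As $H$ has $n$ vertices, $\dim\Cut(H)\le n-1$, and Theorem~\ref{thm:cut} gives
$\Cut(G)=\eps\Cut(H)$. By Theorem~\ref{thm:hen}, $G$ is $3$-connected. Thus both
cut spaces have dimension $n-1$, and $H$ is connected. Changing the signs of
coordinates does not affect their linear dependence, so the same sets of edge
numbers form cycles in $G$ and in $H$. By Theorem~\ref{thm:whitney}, we can relabel
the vertices of $H$ so that $H=G$. Then $m_G(\q)=m_G(\p)$, and $\q$ is congruent to
$\p$ because $G$ is generically globally rigid.
\end{proof}

\section{Getting to Rank One}\label{sec:rank}

This section proves Theorem~\ref{thm:cut}. The plan is to show that the quadratic
forms in the edge coordinates of $(G,\p)$ and of $(H,\q)$ give the same subspace of
$\CC^m$, and that the rank of a form can be read off from the vector it produces.
Both facts come from differentiating.

\begin{definition}
A \defn{derivation} is an additive map $\delta:\CC\to\CC$ with
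$\delta(st)=s\,\delta t+t\,\delta s$. It acts entrywise on vectors, tuples and
matrices.
\end{definition}

Derivations vanish on $\QQ$, but they are not $\CC$-linear. They can take any
prescribed values on algebraically independent numbers (Lemma~\ref{lem:der}). One
may think of $\delta$ as a first-order perturbation of all numbers at once, which
respects every polynomial equation with rational coefficients.

\begin{lemma}\label{lem:basic}
Let $(H,\q)$ be any framework in $\CC^d$, with edge coordinates $\y$. Put
$Y:=\Cut(H)$ and let $V$ be the span of the $y_a$.
\begin{enumerate}
\item[(a)] Every derivation $\delta$ maps $Y$ into $Y$.
\item[(b)] $\delta(VY)\subseteq VY$ if and only if $(\delta y_a)Y\subseteq VY$ for
all $a$.
\item[(c)] If $\q$ is generic, then $\delta\y$ takes every value in $Y^d$ as
$\delta$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix of $\partial_H$ has integer entries, so it commutes with $\delta$. This
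gives (a), and with Lemma~\ref{lem:der} it gives (c). For (b), note that $VY$
consists of sums of vectors $y_az$ with $z\in Y$. In
$\delta(y_az)=(\delta y_a)z+y_a\,\delta z$, the last term lies in $VY$ by (a).
\end{proof}

For the rest of the section, we assume the hypotheses of Theorem~\ref{thm:cut}. We
use $\x,X,U$ for $(G,\p)$ and $\y,Y,V$ for $(H,\q)$, as above, and we put
\[
N:=n-1>d,\qquad T:=UX .
\]
The hypotheses hold in particular when $(H,\q)=(G,\p)$. So each lemma below
remains true with $\x,X,U$ in place of $\y,Y,V$.

Differentiating $\x\cdot\x=\y\cdot\y$ gives
\begin{equation}\label{eq:diff}
\x\cdot\delta\x=\y\cdot\delta\y\qquad\text{for every derivation }\delta .
\end{equation}
By Lemma~\ref{lem:basic}(c), applied to $(G,\p)$, \emph{the common value of the two
sides ranges over all of $T$}.

\begin{lemma}\label{lem:tangent}
We have $VY=T$, $\dim Y=N$, $\dim V=d$ and $\dim VV=\binom{d+1}{2}$. The map
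$\z\mapsto\y\cdot\z$ induces an isomorphism
\begin{equation}\label{eq:iso}
(Y/V)^d\longrightarrow T/VV .
\end{equation}
\end{lemma}

\begin{proof}
The right side of~\eqref{eq:diff} lies in $VY$, so $T\subseteq VY$. Extend a basis
$b_1,\dots,b_k$ of $V$ to a basis $b_1,\dots,b_l$ of $Y$. Here $k\le d$ and
$l\le N$. The products
\[
b_ib_j\qquad(1\le i\le k,\quad i\le j\le l)
\]
span $VY$. There are at most $dN-\binom d2$ of them, with equality only if $k=d$
and $l=N$. But $\dim T=dN-\binom d2$ by Lemma~\ref{lem:rigid}(a). Hence $k=d$,
$l=N$, $VY=T$, and the products are a basis of $T$.

Since $k=d$, we may take $b_a=y_a$ for $a\le d$. The products with $j\le d$ are then
a basis of $VV$. The remaining ones, $y_ab_j$ with $a\le d<j$, give a basis of
$T/VV$. This says that~\eqref{eq:iso} is an isomorphism.
\end{proof}

The next lemma is where the stress criterion is used.

\begin{lemma}\label{lem:forms}
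$VV=UU$.
\end{lemma}

\begin{proof}
Let $w\in VV\subseteq T$, and choose $\delta$ with
$w=\x\cdot\delta\x=\y\cdot\delta\y$. Since~\eqref{eq:iso} is injective, each
$\delta y_a$ lies in $V$. Lemma~\ref{lem:basic}(b) for $(H,\q)$ gives
$\delta T\subseteq T$. The same statement for $(G,\p)$ then gives
$(\delta x_a)X\subseteq T$ for all $a$. By Lemma~\ref{lem:rigid}(b), each
$\delta x_a$ lies in $U$, and so $w=\x\cdot\delta\x\in UU$. Thus $VV\subseteq UU$,
and both spaces have dimension $\binom{d+1}{2}$.
\end{proof}

Write $L$ for this common space. For $w\in L$, define
\[
D(w):=\{\delta w+L:\ \delta\text{ a derivation}\}\subseteq\CC^m/L .
\]
This set depends only on $w$ and $L$, and not on how $w$ is written as a quadratic
form. Below, a $d\times d$ matrix $B$ acts on $d$-tuples by
$(B\z)_a=\sum_bB_{ab}z_b$.

\begin{lemma}\label{lem:rank}
If $w=\y\cdot B\y$ with $B$ symmetric, then $D(w)$ is a linear space of dimension
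$(N-d)\rank B$.
\end{lemma}

\begin{proof}
By the product rule and the symmetry of $B$,
\[
\delta w=\y\cdot(\delta B)\y+2\,\y\cdot B\,\delta\y
\equiv 2\,\y\cdot B\,\delta\y\pmod L .
\]
As $\delta$ varies, $\y\cdot\delta\y$ takes every value in $T$. So, by the
isomorphism~\eqref{eq:iso}, the class of $\delta\y$ takes every value in $(Y/V)^d$.
Therefore $D(w)$ is the image of $B\bigl((Y/V)^d\bigr)$ under~\eqref{eq:iso}, and
its dimension is $\dim(Y/V)\rank B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
By Lemma~\ref{lem:forms}, there is a symmetric matrix $B$ with
\[
x_1^2=\x\cdot\diag(1,0,\dots,0)\,\x=\y\cdot B\y .
\]
Applying Lemma~\ref{lem:rank} to each of these expressions, we get
\[
N-d=\dim D(x_1^2)=(N-d)\rank B .
\]
Since $N>d$, the matrix $B$ has rank one, so $B=\beta\beta^t$ for some
$\beta\in\CC^d$. Then $x_1^2=u^2$, where $u:=\sum_a\beta_ay_a\in Y$. In other words,
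$x_1=\eps u$ for some $\eps\in\{\pm1\}^m$.

For every derivation $\delta$ we now have $\delta x_1=\eps\,\delta u\in\eps Y$. By
Lemma~\ref{lem:basic}(c), $\delta x_1$ takes every value in $X$. So
$X\subseteq\eps Y$, and both spaces have dimension $N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:credit}
The three lemmas have geometric meanings, which we did not use but which show their
origins. The space $T$ is the tangent space of $M_{d,G}$ at $m_G(\p)$, and
Lemma~\ref{lem:tangent} is a two-graph version of Connelly's argument~\cite{Con}
that a framework with the same lengths as a generic one inherits its equilibrium
stresses. The space $L$ is the closure of the Gauss fiber through $m_G(\p)$. The
relation between Gauss fibers and stresses, which underlies
Lemma~\ref{lem:forms}, is from~\cite{GHT,GTT}. Lemma~\ref{lem:rank} measures how far
a point of $L$ leaves $L$, to first order, when the fiber moves. This is the
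classical idea of the focal locus of a family of linear spaces; see~\cite{FP}, and
see~\cite{MT} for examples among secant varieties. It detects every rank at once,
which is why no induction on $d$ is needed.

Using derivations to turn algebraic dependence into linear dependence is standard,
for instance in matroid theory~\cite{Ing}. The recovery of a graph from the signed
cycle relations among one-dimensional lengths also appears in~\cite{CGT}.
\end{remark}

\section{Bonus Result}\label{sec:bonus}

The same lemmas give the theorem of Garamv\"olgyi, Gortler and Jord\'an that
globally rigid graphs are fully reconstructible. Their proof passes through the
connectivity of the rigidity matroid of $G$, which we will not need.

\begin{theorem}[\cite{GGJ}]\label{thm:full}
Let $d\ge2$, and let $G$ be an ordered graph with $n\ge d+2$ vertices that is
generically globally rigid in $\RR^d$. Let $H$ be an ordered graph with any number
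of vertices, none of them isolated. If $m_G(\p)=m_H(\q)$ for generic configurations
$\p$ and $\q$ in $\CC^d$, then $G$ and $H$ agree up to a vertex relabeling.
\end{theorem}

\begin{proof}
After applying an automorphism of $\CC$ to both configurations
(Lemma~\ref{lem:aut}), we may assume that $\p$ is real. It suffices to show that
$\dim\Cut(H)\le n-1$, since Theorems~\ref{thm:cut}, \ref{thm:hen}
and~\ref{thm:whitney} then finish the proof as before. We keep the notation of
Section~\ref{sec:rank}, with $L:=UU$. For now we may use
Lemmas~\ref{lem:tangent} and~\ref{lem:rank} only for $(G,\p)$.

Equation~\eqref{eq:diff} still holds, and both configurations are generic, so
$VY=T$. Let $K:=\{z\in Y:zY\subseteq T\}$, a subspace containing $V$. By
Lemmas~\ref{lem:tangent}, \ref{lem:rigid}(b) and~\ref{lem:basic}(b), every
derivation satisfies
\[
\y\cdot\delta\y=\x\cdot\delta\x\in L
\iff\delta\x\in U^d
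\iff\delta T\subseteq T
\iff\delta\y\in K^d .
\]
As $\delta\y$ is arbitrary in $Y^d$, the map $\z\mapsto\y\cdot\z$ induces an
isomorphism $(Y/K)^d\to T/L$. Hence $\dim(Y/K)=N-d$ and $y_1K\subseteq L$. In
particular, $y_1^2=\x\cdot A\x$ for a symmetric matrix $A$. The space $D(y_1^2)$ lies
in $(y_1Y+L)/L$, which has dimension at most $\dim(Y/K)=N-d$. So $\rank A\le1$ by
Lemma~\ref{lem:rank}, and $y_1\in\eps X$ for some $\eps\in\{\pm1\}^m$. Applying all
derivations to $y_1$ gives $Y\subseteq\eps X$, so $\dim Y\le n-1$.
\end{proof}

\begin{remark}
This also recovers the statement of~\cite{GTT,GGJ} about varieties: for $G$ and $H$
as in Theorem~\ref{thm:full}, if $M_{d,G}=M_{d,H}$, then $G$ and $H$ agree up to a
vertex relabeling. Indeed, for generic $\p$ and $\q$, the vectors $m_G(\p)$ and
$m_H(\q)$ then satisfy the same polynomial equations over $\QQ$. By
Lemma~\ref{lem:aut}, some automorphism $\sigma$ of $\CC$ takes $m_H(\q)$ to
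$m_G(\p)$, and Theorem~\ref{thm:full} applies to $\p$ and $\sigma(\q)$.
\end{remark}

\section{Remaining Issues}

Like the original proof, ours establishes uniqueness and gives no efficient way to
compute $G$ or $\p$ from the lengths.

It also says nothing about graphs that can be reconstructed without being globally
rigid. Bernstein and Gortler~\cite{BG} showed that $K_{5,5}$ is such a graph in
dimension three. For a rigid graph of this kind, the space
$\{z\in X:zX\subseteq UX\}$ is strictly larger than $U$, by the shared stress kernel
criterion of~\cite{GHT}. The proof of Lemma~\ref{lem:forms} then breaks down.

\begin{question}
Is there a weakening of Lemma~\ref{lem:rigid}(b) that holds for $K_{5,5}$ in
dimension three and still lets a rank computation like Lemma~\ref{lem:rank} recover
the cut space?
\end{question}

\appendix
\section{Field Theory Background}

Both facts below are standard; see~\cite[Chapters V and VIII]{Lang}. The second is
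used only in Section~\ref{sec:bonus}.

\begin{lemma}\label{lem:der}
If $t_1,\dots,t_k\in\CC$ are algebraically independent over $\QQ$ and
$s_1,\dots,s_k\in\CC$ are arbitrary, then some derivation $\delta$ of $\CC$ has
$\delta t_i=s_i$ for all $i$.
\end{lemma}

\begin{proof}
Extend the $t_i$ to a transcendence basis $S$ of $\CC$ over $\QQ$. The operator
$\sum_is_i\,\partial/\partial t_i$ is a derivation from the rational function field
$\QQ(S)$ to $\CC$. Derivations extend uniquely over separable algebraic
extensions~\cite[Chapter VIII, \S5]{Lang}, and $\CC$ is such an extension of
$\QQ(S)$.
\end{proof}

\begin{lemma}\label{lem:aut}
If $s,t\in\CC^k$ satisfy the same polynomial equations over $\QQ$, then some field
automorphism of $\CC$ takes $s$ to $t$.
\end{lemma}

\begin{proof}
There is an isomorphism $\QQ(s)\to\QQ(t)$ taking $s$ to $t$. Transcendence bases of
$\CC$ over these two fields have the same cardinality. Extend the isomorphism by a
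bijection between such bases, and then to the algebraic closures.
\end{proof}

\end{document}
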